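# On the span of specialized characters of affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear span of the specialized characters $\mathrm{tr}\,q^{L_0-c/24}$ of the integrable $\hat{\mathfrak g}$-modules of level $k$, for every simple Lie algebra $\mathfrak g$ of rank at least 7 and every sufficiently large $k$.

(a) Multiplied by $\eta^{\dim\mathfrak g}$, the characters span all cusp forms of weight $\frac12\dim\mathfrak g$ and of the appropriate Weil type, subject only to explicit conditions on a bounded number of Fourier coefficients at each cusp.

(b) For $\mathfrak g=E_8$ they span the cusp forms of weight 124 on $\Gamma(k+30)$ whose expansions at all cusps omit a fixed finite set of exponents.

This gives an exact formula for the number of linearly independent characters, that is, for the order of the modular differential equation of the corresponding WZW model.

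## §1. Introduction

By the theorem of Kac and Peterson [KP84], the normalized characters $\chi_\Lambda(\tau,z,t)$ of the integrable highest weight $\hat{\mathfrak g}$-modules of level $k$ form a basis of a representation of $SL_2(\mathbb Z)$. Their specializations $\chi_\Lambda(\tau)=\mathrm{tr}_{L(\Lambda)}q^{L_0-c/24}$ are modular functions, but in general they are linearly dependent.

The dimension of their span is the order of the modular differential equation of [AM88] and [MMS88], and is the first invariant used in the classification of rational conformal field theories by characters. For $sl_2$ it equals $k+1$. Arike, Kaneko, Nagatomo and Sakai [AKNS16] computed it when there are at most 20 modules, and listed the cases where it is at most 5. For higher rank and general level, neither a description of the span nor a formula for its dimension appears to be known.

The function $\eta^{\dim\mathfrak g}\chi_\Lambda$ is the theta series of a lattice coset, with the Weyl dimension polynomial as coefficient. So the question is a form of Eichler's basis problem [Eic73]. The solutions of that problem by Waldspurger [Wal79], Böcherer [Böc83] and, for Weil representations, Müller [Mül24] use all lattices of a genus and all harmonic polynomials of a given degree. Here there is only one lattice and one polynomial, and the Siegel–Weil formula does not apply.

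In this paper we solve the problem for rank at least 7 and all large levels. Theorem 1 describes the span and Theorem 2 gives its dimension. For $E_8$, with $n=k+30$, the dimension is (Theorem 3)

$$\frac{n^2}{8}\,\bigl(41n-2-4|\mathcal M|\bigr)\prod_{p\mid n}(1-p^{-2}),$$

where $\mathcal M$ is the finite set of positive integers not of the form $\frac12|\lambda+\rho|^2$ with $\lambda$ dominant integral. We do not treat ranks at most 6, and we have not computed how large $k$ must be.

We use the doubling method of [Böc83], [Gar84], [Ral84]. In place of the Siegel–Weil formula, we approximate a theta function of genus 2 by its constant term at the nearest cusp. The error is bounded in terms of short vectors in a symplectic lattice, a device familiar from lattice point problems (cf. [BGHM22]). This shows that a cusp form orthogonal to all characters is concentrated near the cusps (§3). Near the cusps we study its Fourier coefficients directly (§4).

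For affine Lie algebras our conventions are those of [Kac90]. We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. Implied constants, and the words "bounded" and "finite set", are always uniform in $k$.

## §2. Main Theorem

Let $\mathfrak g$ have rank $r\ge7$, and put $\nu=|\Delta_+|$ and $w=\frac12\dim\mathfrak g=\nu+\frac r2$. If $\mathfrak g\ne C_r$, let $L$ be the coroot lattice and $n=k+h^\vee$. If $\mathfrak g=C_r$, we double the invariant form, so that the weight lattice becomes $\mathbb Z^r$, and let $L=\mathbb Z^r$ and $n=2(k+h^\vee)$. In all cases $L$ is integral, $P=L^*$ is the weight lattice, and the affine Weyl group acts on the shifted weights of level $k$ as $W\ltimes nL$.

Let $L_0$ be the even sublattice of $L$, so that $L_0=L$ unless $\mathfrak g=C_r$. Put

$$Q(v)=\tfrac12(v|v),\quad P_0=L_0^*,\quad N=4\det L,\quad A=P/nL,\quad Z=nP_0/nL\subset A .$$

The group $Z$ has bounded order. The polynomial $D(v)=\prod_{\alpha\in\Delta_+}(v|\alpha)/(\rho|\alpha)$ is harmonic, and $v$ is called regular if $D(v)\ne0$. For a function $\phi\in\mathbb C[A]$ let

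$$\theta_\phi(\tau)=\sum_{v\in P}\phi(v)D(v)q^{Q(v)/n},$$

and write $\theta_x$ when $\phi$ is the delta function $\delta_x$. The Weyl–Kac formula gives $\eta^{\dim\mathfrak g}\chi_\Lambda=\theta_{\bar\Lambda+\rho}$ (see [Kac90, Chapters 12, 13] or [KW24, Remark 1]). Since $\theta_x$ is $W$-anti-invariant in $x$, we have

$$V_n:=\{\theta_\phi:\phi\in\mathbb C[A]\}=\eta^{\dim\mathfrak g}\cdot\mathrm{span}\{\chi_\Lambda(\tau)\}.$$

Let $\Gamma=Mp_2(\mathbb Z)$, and let $\Gamma_0(n)$, $\Gamma(n)$ denote the preimages in $\Gamma$ of the usual subgroups. For the slash action of weight $w$ one has $\theta_\phi|\gamma=\theta_{\phi|\gamma}$, where $\phi\mapsto\phi|\gamma$ is the Weil representation of the discriminant form $(A,Q/n)$. By [Sch09, Theorem 4.7] and [Str13], if $\gamma$ lies over $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then

$$(\phi|\gamma)(v)=e\Bigl(\frac{bdQ(v)}n\Bigr)\sum_{u\in A}\kappa_\gamma(u)\,e\Bigl(\frac{b(u|v)}n\Bigr)\phi(dv+u).\tag{1}$$

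Here $\kappa_\gamma$ is supported on the set of $u$ such that $cQ(z)+(z|u)\in n\mathbb Z$ for all $z\in A$ with $cz=0$. This set is a coset $u_c+cA$ with $2u_c=0$, and

$$\kappa_\gamma(u_c+cy)=\zeta_\gamma\,|cA|^{-1/2}\,e\Bigl(\frac{a(cQ(y)+(u_c|y))}n\Bigr),\qquad\zeta_\gamma^8=1.\tag{2}$$

In particular, *if $n\mid c$, then $\kappa_\gamma$ is supported on $Z$ and its values lie in a finite set.* For the first claim take $z\in L_0$.

Let $\Gamma'$ be the subgroup of $\Gamma(Nn)$ acting trivially on $\mathbb C[A]$. It maps onto the principal congruence subgroup of level $Nn$. Let $S_n$ be the sum of all irreducible $\Gamma$-modules of cusp forms of weight $w$ that are isomorphic to constituents of $\mathbb C[A]$. Then $V_n\subset S_n$. For $f\in S_n$ we write

$$f|\gamma=n^{-w/2}\sum_{m\in\frac1N\mathbb Z_{>0}}c_\gamma(m)\,q^{m/n}.$$

Fix a positive integer $m_0$ with the following property. It exists by Lemma 1 below.

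(∗) If $x\in P$, $m>m_0$ and $m-Q(x)\in\mathbb Z$, then $m=Q(v)$ for some regular $v\in x+L_0$ that is primitive in $P_0$.

Choose a set $\mathcal C\subset\Gamma$ with one element for each primitive first column $(a,c)$ modulo $Nn$, and let $\mathcal B=\mathcal C\cap\Gamma_0(n)$. We take $1\in\mathcal C$, and we represent the columns congruent to $(1,0)$ modulo $n$ by elements of $\Gamma(n)$. Define a matrix $M$, with columns indexed by $A$, by

$$(M\phi)_{\beta,m}=\sum_{v\in P,\ Q(v)=m}D(v)\,(\phi|\beta)(v),\qquad\beta\in\mathcal B,\quad m\in\tfrac1N\mathbb Z,\quad0<m\le m_0.\tag{3}$$

**Theorem 1.** For all sufficiently large $k$, a cusp form $f\in S_n$ lies in $V_n$ if and only if

$$\bigl(c_{\gamma\beta}(m)\bigr)_{\beta\in\mathcal B,\ m\le m_0}\in\mathrm{im}\,M\quad\text{for every }\gamma\in\Gamma.\tag{4}$$

In particular, $V_n$ contains every $f\in S_n$ such that $f|\gamma=o(q^{m_0/n})$ for all $\gamma\in\Gamma$.

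The proof takes five lemmas and is completed in §4. Let $H$ denote the hyperbolic plane over $\mathbb Z_p$.

**Lemma 1.** (a) For each prime $p$ one has $L\otimes\mathbb Z_p=H\perp H\perp L'$ for some $L'$. Given $v\in P$, the first $H$ can be chosen orthogonal to $v$.

(b) An integer $m_0$ with property (∗) exists.

**Proof.** (a) The lattice $L$ contains the root lattices $A_6$ and $A_5$, of determinants 7 and 6. So $L\otimes\mathbb Z_p$ has an even unimodular summand of rank at least 5, and this summand splits off $H\perp H=(M_2(\mathbb Z_p),\det)$. The component of $v$ in $M_2(\mathbb Z_p)$ can be made diagonal by $SL_2(\mathbb Z_p)\times SL_2(\mathbb Z_p)$. It is then orthogonal to the antidiagonal matrices.

(b) Count the $v\in x+L_0$ with $Q(v)=m$ whose components in $H\perp H$ are non-zero modulo $p$ for all $p\le p_0$. By the Hardy–Littlewood formula with congruence conditions [Mal62], their number is $(C\mathfrak S+o(1))m^{r/2-1}$. Here $C>0$ is independent of $p_0$, and $\mathfrak S$ is the product of the local densities.

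For every $t\in\mathbb Z_p$, the solutions $X\not\equiv0\pmod p$ of $\det X=t$ have density at least $1-p^{-2}$. Hence $\mathfrak S\ge\zeta(2)^{-1}$. The number of solutions divisible in $P_0$ by some $p>p_0$ is $O(m^{r/2-1}\sum_{p>p_0}p^{2-r})$, and the number of non-regular solutions is $O(m^{(r-3)/2})$. Take $p_0$ large, and then $m$ large. ∎

We recall the Weil representation of $H$ with the form $st/n$ [Wei64]. The Fourier transform in $t$ turns it into the action of $SL_2(\mathbb Q_p)$ by right translations on functions of a row vector. Functions on $H/nH$ become functions on $(\mathbb Z_p/n)^2$, and $\delta_0$ becomes the normalized characteristic function of the line $0\times\mathbb Z_p/n$. By Lemma 1(a) we obtain

$$\mathbb C[A]\cong\mathbb C[M_2(\mathbb Z/n)]\otimes\rho',\tag{5}$$

where the first factor is a permutation representation and $\rho'$ is another Weil representation. Multiplication by a function of the row vectors modulo $p$ corresponds to a linear combination of at most $p^4$ operators

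$$\phi(v)\mapsto\psi_p((\xi|v))\,\phi(v+n\xi'),\qquad\xi,\xi'\in p^{-1}L\otimes\mathbb Z_p,\tag{6}$$

where $\psi_p$ is the standard character of $\mathbb Q_p$. The coefficients are the Fourier coefficients of that function.

**Lemma 2.** The matrix $M$ is block diagonal, with blocks of bounded size. If $\Omega$ denotes multiplication of the coordinate $(\beta,m)$ by $m^{1-w}$, then

$$\|\mathbf c\|_\infty\ll\|M^*\Omega\,\mathbf c\|_\infty\quad\text{for all }\mathbf c\in\mathrm{im}\,M.\tag{7}$$

Moreover $\mathrm{rank}\,M/\varphi(n)$ lies in a finite set, where $\varphi$ is Euler's function.

**Proof.** By (1), the row $(\beta,m)$ is supported on the sets $dv+Z$ with $Q(v)=m$, and $d$ is prime to $n$. After division by $e(bdm/n)$, its entries lie in a finite set.

We may assume that $n$ is large. Let $j_0$ be the least common multiple of the divisibilities in $P_0$ of all $v\in P$ with $0<Q(v)\le m_0$, and put $n'=n/\gcd(n,j_0)$. Suppose that the supports of the rows $(\beta,m)$ and $(\beta',m')$ meet. Then $dv\equiv d'v'\pmod{nP_0}$ for some $v,v'$ with $Q(v)=m$, $Q(v')=m'$. So $n$ divides $v\wedge v'$, and $v,v'$ are proportional. Write $v=jv_0$ and $v'=j'v_0$ with $v_0$ primitive in $P_0$. Then $dj\equiv d'j'\pmod n$. It follows that the rational number $j/j'=\pm\sqrt{m/m'}$ is a unit at all primes dividing $n'$, and that

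$$d'\equiv\pm\sqrt{m/m'}\;d\pmod{n'}.$$

This relation between rows is transitive, and each row is related to boundedly many others. So the blocks have bounded size.

Up to factors of modulus 1 in the rows, only finitely many blocks occur. For each block, $M^*\Omega$ is injective on the image of $M$. This gives (7).

For $t\in(\mathbb Z/Nn)^\times$ choose $\gamma_t\equiv\mathrm{diag}(t^{-1},t)\pmod{Nn}$. By (1), $\phi|\gamma_t$ is a constant multiple of $\phi(t\,\cdot)$. Left multiplication by the $\gamma_t$ defines a free action on the rows, which permutes the blocks and preserves their ranks. The stabilizer of a block has bounded order. Thus $\mathrm{rank}\,M/\varphi(Nn)$ is bounded and has bounded denominator, which proves the last claim. ∎

## §3. Cusp forms orthogonal to the characters: away from the cusps

Let $G=Mp_2(\mathbb R)$, with a fixed Haar measure, so that $\mathrm{vol}(\Gamma'\backslash G)\ll n^3$. For a cusp form $f$ put $F_f(g)=(f|g)(i)$ and $\|f\|=\sup|F_f|$. Orthogonality refers to the Petersson product. The height of $g\in G$ is

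$$\mathrm{ht}(g)=\max_{\gamma\in\Gamma}\mathrm{Im}(\gamma gi)=\max_{0\ne\mathbf x\in\mathbb Z^2}|\mathbf xg|^{-2}.$$

For $f\in S_n$ we have

$$|c_\gamma(m)|\ll m^{w/2}\|f\|,\qquad|F_f(g)|\ll(n/\mathrm{ht}(g))^{r/4}\|f\|.\tag{8}$$

The first bound follows by integrating over $\mathrm{Im}\,\tau=n/m$. The second is trivial if $\mathrm{ht}(g)\le n$. Otherwise it follows from the maximum principle for $q^{-1/Nn}f|\gamma$ on $\mathrm{Im}\,\tau\ge n$.

We also use Siegel's mean value formula with a congruence condition (cf. [MS10, §7]). For $\Psi\ge0$ and $\mathbf x_0\in\mathbb Z^2$ it states that

$$\int_{\Gamma'\backslash G}\ \sum_{0\ne\mathbf x\equiv\mathbf x_0\,(n)}\Psi(\mathbf xg)\,dg=\frac{\mathrm{vol}(\Gamma'\backslash G)}{n^2}\int_{\mathbb R^2}\Psi\ \ll\ n\int_{\mathbb R^2}\Psi.\tag{9}$$

**Lemma 3.** There is $\epsilon>0$ such that, for all large $n$, every $f\in S_n$ orthogonal to $V_n$ satisfies $|F_f(g_0)|\le\frac12\|f\|$ whenever $\mathrm{ht}(g_0)\le\epsilon n$.

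**Proof.** Let $\|f\|=1$, $F=F_f$ and $y_0=\mathrm{ht}(g_0)\le\epsilon n$, with $\epsilon<1$. Fix $p_0\ge N$, and let $R$ be the product of the primes $p\le p_0$.

*Step 1. A kernel.* Let $\omega$ be the Weil representation of $G$ attached to $(L\otimes\mathbb R,Q)$. The function $\varphi_\infty=De^{-2\pi Q}$ is a lowest weight vector of weight $w$. Its matrix coefficient $B(h)=\langle\omega(h)\varphi_\infty,\varphi_\infty\rangle$ is a multiple of the Bergman kernel, so

$$|B(h)|\ll\|h\|^{-w},\qquad\int_GF(g_1h)\overline{B(h)}\,dh=C_B\,F(g_1)\quad(g_1\in G),\qquad C_B>0.\tag{10}$$

Let $G_{\mathbb Q}\subset G$ be the preimage of $SL_2(\mathbb Q)$. Let $\omega_{\rm fin}$ be its Weil representation for the form $Q/n$, acting on the Schwartz functions on $L\otimes\mathbb A_{\rm fin}$. This space contains $\mathbb C[A]$. We give $P\otimes\hat{\mathbb Z}$ and $(P\otimes\mathbb R)/P$ volume 1. The series

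$$\Theta(g,\phi)=\sum_{v\in L\otimes\mathbb Q}\phi(v)\,(\omega(g)\varphi_\infty)(v/\sqrt n)$$

satisfies $\Theta(\gamma g,\omega_{\rm fin}(\gamma)\phi)=\Theta(g,\phi)$. For $\phi\in\mathbb C[A]$ and $\gamma\in\Gamma$ we have $\Theta(\cdot,\phi)=n^{-\nu/2}F_{\theta_\phi}$ and $\omega_{\rm fin}(\gamma)\phi=\phi|\gamma^{-1}$.

For $p\le p_0$ realize the Weil representation of $H\perp H$ on functions on $M_2(\mathbb Q_p)$, and let $U_p$ be multiplication by the characteristic function of $GL_2(\mathbb Z_p)$. Put $U=\prod_{p\le p_0}U_p$ and

$$K(g)=\sum_{x\in A}\Theta(g,\delta_x)\overline{\Theta(g_0,U\delta_x)}.$$

Since $f\perp V_n$, we have $\int_{\Gamma'\backslash G}F\overline K=0$.

*Step 2. The kernel as a theta function of genus 2.* Write the two summation variables in $K$ as $u$ and $u+nz$. Then

$$K(g)=\sum_{u,z}\Phi(u,z)\,(\omega(g)\varphi_\infty)\Bigl(\frac u{\sqrt n}\Bigr)\overline{(\omega(g_0)\varphi_\infty)\Bigl(\frac{u+nz}{\sqrt n}\Bigr)}.$$

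By (6), the function $\Phi$ is $O_R(1)$, is supported on $P\times R^{-1}L$, and is periodic modulo $RL\times RL$. So it stays in a bounded subset of a finite-dimensional unitary $Mp_4(\mathbb Z)$-module that does not depend on $n$.

The substitution $(u,z)\mapsto(u,u+nz)/\sqrt n$ has determinant 1. Hence $K(g)$ is the value of the genus 2 theta function of $\Phi\otimes\varphi_\infty\otimes\varphi_\infty$ at an element $\mathbf h\in Mp_4(\mathbb R)$. The lattice $\mathbb Z^4\mathbf h$ is

$$\mathcal L=\{n^{-1/2}(\mathbf xg,\mathbf x'g_0):\ \mathbf x,\mathbf x'\in\mathbb Z^2,\ \mathbf x\equiv\mathbf x'\ (\mathrm{mod}\ n)\},$$

where $(\mathbf x,\mathbf x')$ corresponds to $(x_1,\frac{x_1'-x_1}n,\frac{x_2-x_2'}n,-x_2')\in\mathbb Z^4$. Its symplectic form is the difference of the two area forms.

Move $\mathbf h$ into a Siegel set by an element of $Mp_4(\mathbb Z)$, and let $a_1\gg a_2\gg1$ be the diagonal Iwasawa coordinates. The last two vectors of the new basis span a rational Lagrangian plane $\Pi(g)$. The length $\lambda_1$ of a shortest non-zero vector of $\mathcal L$ satisfies $\lambda_1\asymp a_1^{-1}$, and

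$$\text{all vectors of }\mathcal L\text{ outside }\Pi(g)\text{ have length}\gg1.\tag{11}$$

In the transformed series, the terms with $(u,z)\ne0$ contribute $O_R((a_1a_2)^{r/2}a_2^{-r/2})$, by rapid decay. Denoting the remaining term by $E_{\Pi(g)}$, we get

$$K(g)=E_{\Pi(g)}(g)+O_R(\lambda_1^{-r/2}).\tag{12}$$

*Step 3. The constant terms.* For a rational Lagrangian plane $\Pi$, the term $E_\Pi$ is the average of the adelic theta distribution over $(L\otimes\Pi)_{\mathbb A}/(L\otimes\Pi)_{\mathbb Q}$, acting through the Heisenberg group. There are two kinds of planes.

If $\Pi$ is a sum of two lines, one in each factor, then $E_\Pi$ is a sum of products of constant terms of the two theta series. It vanishes because $\omega(g)\varphi_\infty$ vanishes at $0$ for all $g$.

Otherwise $\Pi=\Pi_\gamma=\{(\mathbf x\gamma,\mathbf x)\}$ with $\gamma\in G_{\mathbb Q}$. For $\gamma=1$ the average restricts the Schwartz function to the diagonal and integrates it there. The invariance of $\Theta$ then gives the usual doubling identity

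$$E_{\Pi_\gamma}(g)=n^{r/2}B(g_0^{-1}\gamma g)\,t(\gamma),\qquad t(\gamma)=\sum_{x\in A}\langle\omega_{\rm fin}(\gamma)\delta_x,U\delta_x\rangle.\tag{13}$$

*Step 4. The function $t$.* It is a product of local factors $t_p$. Let $K_p(n)$ be the subgroup of matrices in $SL_2(\mathbb Z_p)$ congruent to 1 modulo $n$, and give it volume 1.

Let $p\le p_0$. The contribution of $H\perp H$ to $t_p(\gamma)$ is the additive volume of

$$\{X\in GL_2(\mathbb Z_p):\ X(\gamma-1)\in nM_2(\mathbb Z_p)\}.$$

It is zero unless $\gamma\in K_p(n)$, and then it equals $\mu_p=(1-p^{-1})(1-p^{-2})$. The contribution of $L'$ has modulus at most 1.

Let $p>p_0$, and put $X=(\gamma-1)/n$. The $p$-component of $\Phi$ is the spherical vector. By the Iwasawa decomposition of $Sp_4(\mathbb Q_p)$, $|t_p(\gamma)|$ is the norm of the Plücker vector of the $2\times4$ matrix $(1,X)$, raised to the power $-r/2$:

$$|t_p(\gamma)|=\max(1,\|X\|_p,|\det X|_p)^{-r/2}.$$

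The map $\gamma\mapsto(1:X:\det X)$ identifies $SL_2(\mathbb Q_p)$ with the chart $s\ne0$ of the three-dimensional quadric

$$\{(s:X:s'):\ ss'=\det X,\ \ \mathrm{tr}\,X+ns'=0\},$$

which is smooth over $\mathbb Z_p$. In primitive coordinates, $|t_p|=|s|_p^{r/2}$, the Haar measure is a multiple of $|s|_p^{-3}$ times the canonical measure of the quadric, and $K_p(n)$ is the set $|s|_p=1$. The hyperplane $s=0$ contains a proportion $O(1/p)$ of the points of the quadric over $\mathbb F_p$. Since $r\ge7$, we get

$$\int_{\gamma\notin K_p(n)}|t_p(\gamma)|\,d\gamma\ll p^{2-r/2}\le p^{-3/2}.$$

Put $\mu=\prod_{p\le p_0}\mu_p$. The group $\Gamma(n)/\Gamma'$ has bounded order, so strong approximation gives

$$\sum_{\gamma\in(G_{\mathbb Q}-\Gamma(n))/\Gamma'}|t(\gamma)|\ll\mu\,p_0^{-1/2},\tag{14}$$

with a constant independent of $p_0$. For $\gamma\in\Gamma(n)$ we have $t(\gamma)=\mu\chi(\gamma)$, where $\chi(\gamma)$ is the trace of $\omega_{\rm fin}(\gamma)$ on $\mathbb C[A]$ divided by $|A|$.

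*Step 5. Integration.* Let $K_0$ be the sum of $E_\Pi$ over the distinct planes $\Pi_\gamma$ with $\gamma\in\Gamma(n)$. By (10) and (13),

$$\int_{\Gamma'\backslash G}F\overline{K_0}=\tfrac12C_B\,\mu\,n^{r/2}F_{\mathcal Tf}(g_0),\qquad\mathcal Tf=\sum_{\gamma\in\Gamma(n)/\Gamma'}\overline{\chi(\gamma)}\,f|\gamma^{-1}.$$

On the other hand,

$$|K-K_0|\le|K-E_{\Pi(g)}|+\sum_{\gamma\notin\Gamma(n)}|E_{\Pi_\gamma}|+\sum_{\gamma\in\Gamma(n),\ \Pi_\gamma\ne\Pi(g)}|E_{\Pi_\gamma}|.$$

We integrate the three terms against $|F|$.

For the first we use (12). If a shortest vector of $\mathcal L$ has $\mathbf x'=0$, then $\lambda_1^2\ge n/\mathrm{ht}(g)$, and $|F|\lambda_1^{-r/2}\ll1$ by (8). The same bound holds if $\lambda_1>1$. In the remaining case we sum over $\mathbf x'$ and apply (9) to the sum over $\mathbf x$. The integral is therefore

$$\ll_Rn^3+n^{1+r/4}\sum_{0<|\mathbf x'g_0|\le\sqrt n}|\mathbf x'g_0|^{2-r/2}\ll n^3+n^{1+r/4}\bigl(y_0^{r/4-1}+n^{1/4}\bigr).$$

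Here we used that $\mathbb Z^2g_0$ has $O(T\sqrt{y_0}+T^2)$ non-zero vectors of length at most $T$, and none shorter than $y_0^{-1/2}$. Since $r\ge7$, the result is $O_R(n^{r/2}(n^{-1/2}+\epsilon^{3/4}))$.

The second term contributes $O(\mu\,n^{r/2}p_0^{-1/2})$, by (14).

For $\gamma\in\Gamma(n)$ put $h=g_0^{-1}\gamma g$. The plane $\Pi_\gamma$ contains two independent vectors of $\mathcal L$ of length $O(\|h\|\sqrt{y_0/n})$. By (11), $\Pi_\gamma\ne\Pi(g)$ forces $\|h\|\gg\epsilon^{-1/2}$. By (10), the third term contributes $O(n^{r/2}\epsilon^{w/2-1})$.

As $\int F\overline K=0$, we conclude that

$$|F_{\mathcal Tf}(g_0)|\le O(p_0^{-1/2})+O_R(\epsilon^{3/4}+n^{-1/2}).\tag{15}$$

It remains to invert $\mathcal T$. By orthogonality of characters, $\mathcal T$ acts by a positive scalar on each irreducible $\Gamma(n)$-module occurring in $\mathbb C[A]$. For $\gamma\in\Gamma(n)$, the diagonal entry of (1) at $v$ lies in a finite set and depends only on $v$ modulo $NP$. So the values of $\chi$ lie in a finite set, and hence so do these scalars. Thus $\mathcal T^{-1}$ is given on $S_n$ by an element of $\mathbb C[\Gamma(n)/\Gamma']$ with bounded coefficients. The height is $\Gamma$-invariant, so (15) holds with $f$ in place of $\mathcal Tf$. Now choose $p_0$ large, then $\epsilon$ small, and then $n$ large. ∎

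## §4. Fourier coefficients at the cusps

**Lemma 4.** Fix $0\ne v\in P$ and an integer $j\ge1$. Let $x\in P$ satisfy $jx\in\mathbb Zv+nP$ and have order at least $n/j$ in $A$. Then for $0<\epsilon<1$

$$n^{-w/2}\int_{g\in\Gamma'\backslash G,\ \mathrm{ht}(g)\le\epsilon n}|F_{\theta_x}(g)|\,dg\ll_{v,j}n^{-1/2}+\epsilon^{1/4}.$$

**Proof.** We have $\theta_x(\tau)=n^\nu\sum_{u\in x/n+L}D(u)e(n\tau Q(u))$. Let $\tau=gi$, and move $n\tau$ into the standard fundamental domain by a matrix with bottom row $(c,d)$. The new imaginary part is $y=n^2/s$, where $s=n|(nc,d)g|^2\ge1/\epsilon$.

By the transformation formula for theta series with characteristics, the new series runs over $dx/n+P_0$ and has coefficients $O(|D(u)|)$. Writing $\ell_d=\mathrm{dist}(dx,nP_0)$, we get

$$n^{-w/2}|F_{\theta_x}(g)|\ll n^{-r/2}y^{r/4}\sum_{u\in dx/n+P_0}e^{-y|u|^2}\ll n^{-r/2}+s^{-r/4}e^{-\ell_d^2/s}.$$

For $T\ge1$ there are $O(T)$ residues $d$ modulo $n$ with $\ell_d\le T$. This is trivial for $T\gg n$. If $T/n$ is small, a vector $u\equiv dx\pmod{nP_0}$ of length at most $T$ is proportional to $v$, because $n$ divides $ju\wedge v$. There are $O(T)$ such vectors, and each arises from boundedly many $d$.

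Hence $\sum_de^{-\ell_d^2/s}\ll\sqrt s$. Applying (9) to the classes $(0,d)$, we bound the integral by a constant times $n^{3-r/2}+\int_{1/\epsilon}^\infty s^{1/2-r/4}\,ds$. ∎

For the rest of this section, let $n\to\infty$ along a sequence, and let $f=f_n\in S_n$ be orthogonal to $V_n$, with $\|f\|=1$. Call a sequence $x=x_n\in A$ *large* if the order of $x$ is $\gg n$. Constants may depend on this sequence and on a fixed vector $v$. Put $\sigma=w+\frac r2-2$, and for $0\ne v\in P$ define

$$Y_v(\phi)=\sum_{\beta\in\mathcal B}\overline{c_\beta(Q(v))}\,(\phi|\beta)(v),\qquad X_v(\phi)=\sum_{j\ge1}j^{-\sigma}\,Y_{jv}(\phi).$$

If $x$ is large and $l\mid n$, then uniformly in $v'\in P$

$$\sum_{\gamma\in\mathcal C,\ \gcd(c,n)=n/l}|(\delta_x|\gamma)(v')|\ll l^{2-r/2}.\tag{16}$$

Indeed, by (1) and (2) each term is at most $l^{-r/2}$, and it vanishes unless

$$2ax\equiv2v'\pmod{(n/l)P}.\tag{17}$$

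This leaves $O(l)$ values of $a$ and $O(l)$ values of $c$ modulo $Nn$. From (8) and the case $l=1$ we get, uniformly in $v'$,

$$|Y_{v'}(\delta_x)|\ll Q(v')^{w/2}.\tag{18}$$

So the $j$-th term of $X_v(\delta_x)$ is $O(j^{2-r/2})$, and the series converges uniformly in $n$.

**Lemma 5.** Let $x$ be large.

(a) If $v$ is regular and primitive in $P$, then $X_v(\delta_x)\to0$.

(b) If $v\in P$ and $Q(v)>m_0$, then $Y_v(\delta_x)\to0$.

(c) If $m>m_0$, then $c_1(m)\to0$.

**Proof.** (a) We may assume that $x\in\mathbb Zv+Z$, since otherwise $X_v(\delta_x)=0$. Fix $p_0$, and let $n_1$ be the largest divisor of $n$ composed of primes $p\le p_0$. For each $p\mid n_1$ choose a plane $H$ orthogonal to $v$, by Lemma 1(a). These planes give a tensor factor $\mathbb C[(\mathbb Z/n_1)^2]$ of $\mathbb C[A]$. In this factor, $\delta_x$ and all the $\delta_{jv}$ have the same component, the normalized characteristic function of $0\times\mathbb Z/n_1$.

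Let $\phi$ be obtained from $\delta_x$ by restricting this component to primitive vectors and multiplying by $n_1/\varphi(n_1)$. Two lines in $(\mathbb Z/n_1)^2$ with a common primitive vector coincide. Therefore

$$(\phi|\gamma)(jv)=\begin{cases}(\delta_x|\gamma)(jv)&\text{if }n_1\mid c,\\0&\text{otherwise.}\end{cases}\tag{19}$$

By (6), $\phi$ is a combination of $O_{p_0}(1)$ functions $\delta_{x'}$, with coefficients $O_{p_0}(1)$. Each $x'$ satisfies the hypotheses of Lemma 4 for an integer $j_1$ independent of $n$.

Split the scalar product of $\theta_\phi$ and $f$, which is zero, at height $\epsilon n$. Below this height use Lemma 4. Above it the domain is a disjoint union of neighbourhoods of the cusps, where we integrate the Fourier expansions. With $I_\epsilon(m)=\int_\epsilon^\infty y^{w-2}e^{-4\pi my}dy$, this gives

$$\sum_{0\ne v'\in P}D(v')I_\epsilon(Q(v'))\sum_{\gamma\in\mathcal C}\overline{c_\gamma(Q(v'))}\,(\phi|\gamma)(v')\ll_{p_0}n^{-1/2}+\epsilon^{1/4}.\tag{20}$$

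For fixed $\epsilon$ and $p_0$, the outer sum converges uniformly in $n$, by (8) and (16).

Let $v'\notin\mathbb Zv$ be fixed. Then (17) for $x'$ implies that $n/l$ divides $2j_1v\wedge v'\ne0$. So $l\gg n$, and the inner sum in (20) tends to 0 by (16).

Let $v'=jv$. By (19), only $l=1$ and $l>p_0$ contribute. So the inner sum is $Y_{jv}(\delta_x)+O(|j|^wp_0^{-1/2})$, with a constant independent of $p_0$.

Since $|D(jv)|\,I_0(Q(jv))$ is a non-zero constant times $|j|^{-\sigma}$, we obtain

$$\limsup_{n\to\infty}\Bigl|\sum_{j\ne0}D(jv)I_\epsilon(Q(jv))Y_{jv}(\delta_x)\Bigr|\le O(p_0^{-1/2})+O_{p_0}(\epsilon^{1/4}).$$

Multiplying $\beta$ by an element over $-1$ shows that $Y_{-v'}=(-1)^\nu Y_{v'}$, so the terms $j$ and $-j$ are equal. By (18), as $\epsilon\to0$ the sum tends to a fixed non-zero multiple of $X_v(\delta_x)$, uniformly in $n$. Letting $\epsilon\to0$ and then $p_0\to\infty$ proves (a).

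(b) By (∗), choose a regular $v_1\in v+L_0$, primitive in $P_0$, with $Q(v_1)=Q(v)$. The rule $tv_1+u\mapsto tv+u$ defines a homomorphism $\mathbb Zv_1+Z\to\mathbb Zv+Z$ between subgroups of $A$. It is well defined because $tv_1\in Z$ forces $n\mid t$, and its kernel is bounded.

Let $\phi_1$ be the pullback of $\delta_x$, extended by zero. It is a sum of boundedly many delta functions of large elements. By (1), $(\phi_1|\beta)(jv_1)=(\delta_x|\beta)(jv)$ for all $j$ and all $\beta\in\mathcal B$. Hence $X_v(\delta_x)=X_{v_1}(\phi_1)\to0$ by (a). The same holds for every positive multiple of $v$. By Möbius inversion,

$$Y_v(\delta_x)=\sum_{j\ge1}\mu(j)j^{-\sigma}X_{jv}(\delta_x),$$

where $\mu(j)$ is the Möbius function. This series converges uniformly by (18), which proves (b).

(c) Since $f\in S_n$, the function $\gamma\mapsto c_\gamma(m)$ is a sum of matrix coefficients of $\mathbb C[A]$:

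$$c_\gamma(m)=\sum_{y\in A}(\phi_y|\gamma)(y).$$

Right multiplication of $\gamma$ by $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ multiplies $c_\gamma(m)$ by $e(m/n)$. So we may keep only those $y$ with $Q(y)\equiv m\pmod n$.

For each such $y$, property (∗) provides $v\in y+L_0$, primitive in $P_0$, with $Q(v)=m$. By (1), for $\beta\in\Gamma(n)$ we have $(\phi_y|\beta)(y)=(\phi|\beta)(v)$, where $\phi$ is supported on $v+Z$ and $\phi(v+u)=\phi_y(y+u)$.

Put $\mathcal B_1=\mathcal B\cap\Gamma(n)$, a set of bounded size. We have shown that the vector $(c_\beta(m))_{\beta\in\mathcal B_1}$ lies in the span of the vectors

$$\bigl((\delta_{v+u}|\beta)(v)\bigr)_{\beta\in\mathcal B_1},\qquad u\in Z,\quad v\in P\text{ primitive in }P_0,\quad Q(v)=m.$$

These vectors belong to a finite set. Their scalar products with $(c_\beta(m))$ are the numbers $Y_v(\delta_{v+u})$, because for $\beta\in\mathcal B$ the value $(\delta_{v+u}|\beta)(v)$ vanishes unless $d\equiv1\pmod n$. These numbers tend to 0 by (b). Hence $c_\beta(m)\to0$ for all $\beta\in\mathcal B_1$. ∎

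**Proof of Theorem 1.** The forms satisfying (4) make up a $\Gamma$-invariant subspace of $S_n$ containing $V_n$. Suppose that it is larger than $V_n$ for infinitely many $n$. For these $n$ choose $f$ in it, orthogonal to $V_n$, with $\|f\|=1$.

Replacing $f$ by some $f|\gamma$, we may assume that $|F_f|$ attains its maximum over a point $\tau$ of the standard fundamental domain. By Lemma 3, $\mathrm{Im}\,\tau=ny$ with $y>\epsilon$. Hence

$$1\le\sum_m|c_1(m)|\,y^{w/2}e^{-2\pi my}\ll\sum_m|c_1(m)|\,m^{-w/2}e^{-\pi m\epsilon}.\tag{21}$$

By (4), the vector $\mathbf c=(c_\beta(m))_{\beta\in\mathcal B,\,m\le m_0}$ lies in $\mathrm{im}\,M$. For $x\in A$ we have

$$\overline{(M^*\Omega\mathbf c)(x)}=\sum_{0<Q(v')\le m_0}D(v')Q(v')^{1-w}Y_{v'}(\delta_x).$$

This vanishes unless $x$ is in the support of a row of $M$, and such $x$ are large. Grouping the terms by rays, we rewrite the right side as

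$$\sum_vD(v)Q(v)^{1-w}\Bigl(X_v(\delta_x)-\sum_{j\ge1,\ Q(jv)>m_0}j^{-\sigma}Y_{jv}(\delta_x)\Bigr),$$

where $v$ runs over the regular primitive vectors of $P$ with $Q(v)\le m_0$. By Lemma 5(a), (b) and (18), this tends to 0 for every large sequence $x$. Thus $\|M^*\Omega\mathbf c\|_\infty\to0$, and $\|\mathbf c\|_\infty\to0$ by (7).

Together with Lemma 5(c), this gives $c_1(m)\to0$ for every $m$. By (8) and dominated convergence, the right side of (21) tends to 0, a contradiction. ∎

**Remark 1.** The assumption $r\ge7$ is essential to this argument. It makes the volume $n^3$ small compared with the main term $n^{r/2}$ in Lemma 3, and it makes the series $\sum j^{2-r/2}$ converge.

## §5. The number of linearly independent characters

Let $J(n)=\frac12n^2\prod_{p\mid n}(1-p^{-2})$ be the number of cusps of the modular curve $X(n)$. Let $\mathcal A$ be the image of $\mathbb C[\Gamma(n)]$ in $\mathrm{End}\,\mathbb C[A]$, and put $a_n=\dim\mathcal A$. Let $e(\vartheta_1),\dots,e(\vartheta_{a_n})$, with $0<\vartheta_i\le1$, be the eigenvalues of multiplication by $T^n$ on $\mathcal A$.

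**Theorem 2.** Let $\mathfrak g$ have rank at least 7. For all sufficiently large $k$, the number of linearly independent specialized characters of level $k$ is

$$J(n)\Bigl(\frac{(\dim\mathfrak g-2)\,a_n}{24}\,n-b_n\Bigr),\qquad b_n=\sum_{i=1}^{a_n}\Bigl(m_0+\vartheta_i-\frac12\Bigr)-\frac{2\,\mathrm{rank}\,M}{\varphi(n)}.$$

For fixed $\mathfrak g$, the numbers $a_n$ and $b_n$ take only finitely many values.

**Proof.** By (5), the restriction of $\mathbb C[A]$ to $\Gamma(n)$ is a multiple of the restriction of $\rho'$. Also $\mathbb C[A]$ contains $\mathbb C[SL_2(\mathbb Z/n)]\otimes\rho'=\mathrm{Ind}_{\Gamma(n)}^\Gamma\rho'$. By Frobenius reciprocity, $S_n$ consists of all cusp forms of weight $w$ on which $\Gamma(n)$ acts through $\mathcal A$.

Thus $S_n$ is a space of vector-valued cusp forms for a unitary representation of $\Gamma(n)$ of dimension $a_n$. Its local exponents at every cusp, in the parameter $q^{1/n}$, are the $\vartheta_i$.

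Let $S_n^0\subset S_n$ consist of the forms with $c_\gamma(m)=0$ for all $\gamma$ and all $m\le m_0$. It is the space of sections of a vector bundle on $X(n)$ of rank $a_n$ and degree $J(n)\sum_i(\frac{wn}{12}-\vartheta_i-m_0)$. The group $H^1$ of this bundle is dual to a space of forms of weight $2-w$ with poles of order at most $m_0$ at the cusps. By the valence formula it vanishes when $(w-2)n>12m_0$. The genus of $X(n)$ is $1+J(n)(\frac n{12}-\frac12)$, so the Riemann–Roch theorem gives

$$\dim S_n^0=J(n)\sum_i\Bigl(\frac{(w-1)n}{12}+\frac12-\vartheta_i-m_0\Bigr).$$

The vanishing of $H^1$ also shows that the coefficients with $m\le m_0$ of a form in $S_n$ can be prescribed independently at the different cusps of $X(n)$. Condition (4) depends only on the coset $\gamma\Gamma_0(n)$, and different cosets involve disjoint sets of cusps. By Theorem 1,

$$\dim V_n=\dim S_n^0+[\Gamma:\Gamma_0(n)]\,\mathrm{rank}\,M.$$

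Since $[\Gamma:\Gamma_0(n)]=2J(n)/\varphi(n)$, the formula follows. The last claim holds by Lemma 2, because $\Gamma(n)/\Gamma'$ has bounded order. ∎

**Example 1.** For $\mathfrak g=E_7$ and odd $n=k+18$, the algebra $\mathcal A$ is generated by an irreducible two-dimensional Weil representation. So $a_n=4$, and for large odd $k$ there are $J(n)(\frac{131}6n-b_n)$ linearly independent characters.

For $E_8$ the answer takes a simple form. Let $\mathcal M$ be the set of positive integers that are not of the form $Q(v)$ with $v\in L$ regular. It is finite by Lemma 1(b), and it contains $1,\dots,309$ because $Q(\rho)=310$.

**Theorem 3.** Let $\mathfrak g=E_8$ and $n=k+30$, with $k$ sufficiently large. The functions $\eta^{248}\chi_\Lambda$ of level $k$ span the space of cusp forms of weight 124 on $\Gamma(n)$ in which no power $q^{m/n}$ with $m\in\mathcal M$ occurs at any cusp. This space has dimension

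$$J(n)\Bigl(\frac{41}4\,n-\frac12-|\mathcal M|\Bigr).$$

**Proof.** We first show that every positive integer $m\notin\mathcal M$ equals $Q(v_m)$ for some *primitive* regular $v_m$. By induction, it suffices to start with a primitive regular $v$ and a prime $p$, and to find a primitive regular vector on which $Q$ takes the value $p^2Q(v)$.

The isotropic vectors span $L/pL$. So there is $u\in L$ with $p^2\mid Q(u)$ and $p\nmid(u|v)$. Kneser's neighbour [Kne57]

$$L_u=\{y\in L:\ p\mid(y|u)\}+\mathbb Z\,u/p$$

is even and unimodular, hence isometric to $L$. It contains $pv$ as a primitive vector. A root of $L_u$ lying in $L$ is not orthogonal to $v$, because $v$ is regular. A vector of $L_u$ outside $L$ has non-integral scalar product with $v$. So $pv$ is regular in $L_u$, as required.

Now $Z=0$, and $\Gamma(n)$ acts trivially on $\mathbb C[A]$. Hence $a_n=\vartheta_1=1$, and $S_n$ is the space of all cusp forms of weight 124 on $\Gamma(n)$. The row $(\beta,m)$ of $M$ is proportional to the functional $\phi\mapsto\sum_{Q(v)=m}D(v)\phi(dv)$. This functional depends only on $m$ and on $\pm d$ modulo $n$, and it vanishes unless $m$ is an integer outside $\mathcal M$.

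The remaining functionals are linearly independent for large $n$. Given a relation among them, take a pair $(\pm d,m)$ occurring in it with $m$ maximal. If $dv_m\equiv d'v'\pmod{nL}$ with $Q(v')\le m$, then $v'$ is proportional to $v_m$, so $v'=\pm v_m$ and $d'\equiv\pm d$. Thus the point $dv_m$ occurs in exactly one functional of the relation, a contradiction.

Therefore $\mathrm{rank}\,M=\frac12\varphi(n)(m_0-|\mathcal M|)$, and Theorem 2 gives the stated value of $\dim V_n$. The space described in the theorem contains $V_n$. It has the same dimension, because the coefficients with $m\le m_0$ can be prescribed independently at all cusps. ∎

## References

[AM88] G. Anderson and G. Moore. Rationality in conformal field theory, *Comm. Math. Phys.* 117 (1988), 441–450.

[AKNS16] Y. Arike, M. Kaneko, K. Nagatomo, and Y. Sakai. Affine vertex operator algebras and modular linear differential equations, *Lett. Math. Phys.* 106 (2016), 693–718.

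[Böc83] S. Böcherer. Über die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen, *Math. Z.* 183 (1983), 21–46.

[BGHM22] P. Buterus, F. Götze, T. Hille, and G. Margulis. Distribution of values of quadratic forms at integral points, *Invent. Math.* 227 (2022), 857–961.

[Eic73] M. Eichler. The basis problem for modular forms and the traces of the Hecke operators, in *Lecture Notes in Math.* 320 (1973), 75–151.

[Gar84] P. Garrett. Pullbacks of Eisenstein series; applications, in *Progr. Math.* 46 (1984), 114–137.

[Kac90] V. G. Kac. *Infinite-dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[KP84] V. G. Kac and D. H. Peterson. Infinite-dimensional Lie algebras, theta functions and modular forms, *Adv. Math.* 53 (1984), 125–264.

[KW24] V. G. Kac and M. Wakimoto. On modular invariance of quantum affine $W$-algebras, arXiv preprint, 2024.

[Kne57] M. Kneser. Klassenzahlen definiter quadratischer Formen, *Arch. Math.* 8 (1957), 241–250.

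[Mal62] A. V. Malyshev. On the representation of integers by positive quadratic forms, *Trudy Mat. Inst. Steklov.* 65 (1962).

[MS10] J. Marklof and A. Strömbergsson. The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems, *Ann. of Math.* 172 (2010), 1949–2033.

[MMS88] S. D. Mathur, S. Mukhi, and A. Sen. On the classification of rational conformal field theories, *Phys. Lett. B* 213 (1988), 303–308.

[Mül24] M. K.-H. Müller. The basis problem for modular forms for the Weil representation, arXiv:2407.01205.

[Ral84] S. Rallis. Injectivity properties of liftings associated to Weil representations, *Compositio Math.* 52 (1984), 139–169.

[Sch09] N. R. Scheithauer. The Weil representation of $SL_2(\mathbb Z)$ and some applications, *Int. Math. Res. Not.* (2009), 1488–1545.

[Str13] F. Strömberg. Weil representations associated with finite quadratic modules, *Math. Z.* 275 (2013), 509–527.

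[Wal79] J.-L. Waldspurger. Engendrement par des séries thêta de certains espaces de formes modulaires, *Invent. Math.* 50 (1979), 135–168.

[Wei64] A. Weil. Sur certains groupes d'opérateurs unitaires, *Acta Math.* 111 (1964), 143–211.
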